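\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\rK}{\overline{K}_1}

\title{The Torsion of Automorphisms of Nilpotent Spaces via Novikov Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Goldman's theorem that a self-equivalence of a finite nilpotent complex with infinite fundamental group is simple as soon as it induces the identity on that group. The cellular chain complex becomes contractible over two rings of Laurent series, so the torsion dies over both, and a matrix computation shows that it was zero to begin with. The proof needs neither finite domination nor higher $K$-theory.
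\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Since the work of Whitehead \cite{Whitehead1950}, deciding whether an equivalence of finite CW-complexes is simple has meant computing its torsion. Goldman \cite[Theorem A]{Goldman2026} recently found a large class of self-equivalences for which the answer is always zero.

\begin{maintheorem}[Goldman]\label{Main}
Let $(X,x)$ be a connected based finite nilpotent CW-complex whose fundamental group is infinite. Every based homotopy equivalence $f\colon X\to X$ which induces the identity on $\pi_1(X,x)$ is simple.
\end{maintheorem}

The only earlier proof we know is Goldman's. It maps $X$ to the circle, applies a theorem of Mislin \cite{Mislin1976} to see that the fibre is finitely dominated, and makes $f$ coherently compatible with the resulting mapping torus. It then applies Waldhausen's additivity theorem to an $A$-theoretic form of the torsion of Gersten \cite{Gersten1967}, which must in turn be compared with Whitehead's. Even when rewritten with chain complexes, that argument needs a finiteness theorem for the fibre and an additive torsion for finitely dominated complexes.

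We take a different route, on which none of these steps occurs. It starts from the observation that every self-map of a contractible chain complex is homotopic to the identity, and so has no torsion. Put $G=\pi_1(X,x)$ and $R=\Z[G]$. Choose $\varphi\colon G\to\Z$ and $t\in G$ with $\varphi(t)=1$, and map $R$ to the two Novikov rings $R((z))$ and $R((z^{-1}))$ by $g\mapsto gz^{\varphi(g)}$. The element $1-t$ becomes a unit in both. Theorem \ref{Main} then follows from two statements.
\begin{enumerate}
\item The chain complex of a nilpotent space is acyclic with any coefficients on which $1-t$ is invertible (Proposition \ref{Acyclicity}).
\item A torsion which dies over both Novikov rings is zero (Proposition \ref{Detection}).
\end{enumerate}
We prove both in full, the second by row operations. Beyond basic homological algebra we quote only the classical construction of torsion and the fact that the fundamental group of a nilpotent space acts nilpotently on the homology of the universal cover.

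The ingredients have precedents. Changing rings until a complex becomes acyclic is the idea behind Reidemeister torsion \cite[\S 8, \S 12]{Milnor1966}. Our choice of rings was suggested by the theorem of Ranicki \cite{Ranicki1995} that acyclicity over both Novikov rings is equivalent to finite domination, although we use neither implication. The first statement uses the familiar device of carrying a vanishing result up a subnormal series; for related uses of Novikov homology with polycyclic fundamental groups see Damian \cite{Damian2009}. The second statement can be read off from the decompositions of $K_1$ due to Bass--Heller--Swan \cite{BHS1964} and Pajitnov--Ranicki \cite{PR2000}, and our direct proof is a pared-down version of the cokernel construction used in that theory. The substitution $g\mapsto gz^{\varphi(g)}$ is the trick for graded rings usually attributed to Swan and Weibel. Our contribution is to combine these ideas into a proof of Theorem \ref{Main}.

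\section{Simple Homotopy Theory}

\subsection{Preliminaries}

Our rings are unital and have invariant basis number, which is automatic for those built from a group ring below because they map to non-zero commutative rings. Chain complexes consist of right modules, and matrices act on the left of column vectors.

For $i\neq j$, the elementary matrix $e_{ij}(\lambda)$ is the identity matrix $I$ with $\lambda$ added in position $(i,j)$. The group $K_1(R)$ is the quotient of $\GL(R)=\bigcup_n\GL_n(R)$ by the subgroup generated by the elementary matrices. It is abelian, and unitriangular matrices represent zero. We write $\rK(R)$ for its quotient by the class of the $1\times1$ matrix $(-1)$, and $\Wh(G)$ for the quotient of $\rK(\Z[G])$ by the classes of the elements of $G$.

A group acts \emph{nilpotently} on a module if the module has a finite filtration by submodules with trivial action on each quotient. A connected space is \emph{nilpotent} if its fundamental group is nilpotent and acts nilpotently on each higher homotopy group. We use the condition on the action in its standard homological form, which involves no finiteness hypothesis.

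\begin{fact}[{\cite[Chapter II, Lemma 2.18]{HMR1975}}]\label{NilpotentAction}
If $X$ is a nilpotent CW-complex with universal cover $\tilde X$, then $\pi_1(X,x)$ acts nilpotently on $H_j(\tilde X;\Z)$ for every $j$.
\end{fact}

\subsection{Whitehead Torsion}\label{TorsionSection}

We recall the classical construction \cite[Chapters III and IV]{Cohen1973}. Call a chain complex \emph{finite based} if it is bounded and each term is free with a chosen finite basis. If such a complex $E$ over $R$ has a contraction $s$, its torsion is the class in $\rK(R)$ of $d+s\colon E_{\mathrm{odd}}\to E_{\mathrm{even}}$, which does not depend on $s$. The torsion $\tau(u)$ of a chain equivalence $u$ of finite based complexes is the torsion of its mapping cone. We need two properties.
\begin{enumerate}
\item[(T1)] A ring homomorphism $R\to\Lambda$ sends $\tau(u)$ to $\tau(u\otimes_R\Lambda)$.
\item[(T2)] If $u\colon E\to E$ is chain homotopic to the identity, then $\tau(u)=0$.
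\end{enumerate}
The first is immediate from the formula. For the second, a chain homotopy gives a degreewise unitriangular isomorphism from the cone of $u$ to the cone of the identity, whose torsion is zero.

Now let $X$ be a connected based finite CW-complex with fundamental group $G$. Oriented lifts of its cells make the cellular chain complex $C=C_*(\tilde X)$ a finite based complex over $\Z[G]$. Let $f$ be a based self-equivalence inducing the identity on $G$. Its based lift to $\tilde X$ commutes with the deck transformations, so after cellular approximation it gives a $\Z[G]$-linear chain equivalence $f_\#\colon C\to C$. The Whitehead torsion of $f$ is the image of $\tau(f_\#)$ in $\Wh(G)$, and $f$ is simple exactly when this image vanishes \cite[\S 22]{Cohen1973}.

\subsection{Novikov Rings}

Let $R$ be a ring and $z$ a central indeterminate. The \emph{Novikov rings}
\[
R((z))=R[[z]][z^{-1}] \qquad\text{and}\qquad R((z^{-1}))=R[[z^{-1}]][z]
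\]
both contain $R[z^{\pm1}]$. We first see what it means for a class to die over one of them.

\begin{lemma}\label{Truncation}
If $\xi\in\rK(R[z^{\pm1}])$ maps to zero in $\rK(R((z)))$, then $\xi$ is represented by a matrix in $\GL(R[z])$ with constant term $I$.
\end{lemma}

\begin{proof}
Let $U$ represent $\xi$. After enlarging $U$ by diagonal entries $\pm1$, we have $Ue_1\cdots e_s=I$ for some elementary matrices $e_k$ over $R((z))$. Choose $m\geq0$ so that no power of $z$ below $z^{-m}$ occurs in $U,e_1,\dots,e_s$. Deleting from $e_k$ all terms of degree greater than $sm$ gives an elementary matrix $e_k'$ over $R[z^{\pm1}]$, so
\[
A=Ue_1'\cdots e_s'
\]
still represents $\xi$. Replacing the $e_k$ by the $e_k'$ one at a time changes the product only in positive degrees. Hence $A$ is a matrix over $R[z]$ with constant term $I$. Its inverse has entries in $R[z^{\pm1}]$, and also in $R[[z]]$ by the geometric series. So $A\in\GL(R[z])$.
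\end{proof}

\begin{proposition}\label{Detection}
If $\xi\in\rK(R[z^{\pm1}])$ maps to zero in both $\rK(R((z)))$ and $\rK(R((z^{-1})))$, then setting $z=1$ sends $\xi$ to zero in $\rK(R)$.
\end{proposition}

\begin{proof}
By Lemma \ref{Truncation}, applied to $z$ and to $z^{-1}$, the class $\xi$ is represented both by some $A\in\GL(R[z])$ and by a matrix of the form
\[
B=I+B_1z^{-1}+\dots+B_Nz^{-N},
\]
where the $B_j$ have entries in $R$. We may increase $N\geq 1$ at will by adding zero coefficients. We will show that $B(1)=I+B_1+\dots+B_N$ is zero in $K_1(R)$.

After stabilizing and absorbing a sign into $A$, the $n\times n$ matrix $B$ is the product of $A$ with elementary matrices over $R[z^{\pm1}]$. Let $D_i$ be the diagonal matrix with $z$ in position $i$ and $1$ elsewhere. We clear the denominators of the elementary matrices using the identity
\[
z^k\,e_{ij}(\lambda)=\Big(\prod_{l\neq i}D_l\Big)^{k}\,e_{ij}(z^k\lambda)\,D_i^k,
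\]
with $k$ so large that $z^k\lambda\in R[z]$. Since also $zI=D_1\cdots D_n$, for large $N$ we obtain
\[
W:=z^NB=W_1\cdots W_r,
\]
where each $W_j$ is either in $\GL_n(R[z])$ or is one of the $D_i$. Put $F=R[z]^n$. We now write multiplication by $1-z$ on $F/WF$ in two $R$-bases.

First consider the filtration $F\supseteq W_1F\supseteq W_1W_2F\supseteq\dots\supseteq WF$. As each $W_j$ is injective, the successive quotients are isomorphic to the $R[z]$-modules $F/W_jF$. Each of these is either zero or a copy of $R$ on which $z$ acts as zero. So $F/WF$ has a finite $R$-basis in which $1-z$ is unitriangular.

Second, $W=z^NI+B_1z^{N-1}+\dots+B_N$ is monic, so division with remainder identifies $F/WF$ with $R^n\oplus R^nz\oplus\dots\oplus R^nz^{N-1}$. In this basis $1-z$ has the block matrix
\[
\begin{pmatrix}
I & & & B_N\\
-I & \ddots & & \vdots\\
 & \ddots & I & B_2\\
 & & -I & I+B_1
\end{pmatrix}.
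\]
Adding each block row to the next, from the top down, makes this block upper triangular with diagonal $I,\dots,I,B(1)$. Thus $B(1)$ has the same class in $K_1(R)$ as a conjugate of a unitriangular matrix, and that class is zero.
\end{proof}

\begin{remark}
A reader willing to quote the Bass--Heller--Swan decomposition can stop after the first sentence of this proof. Lemma \ref{Truncation} puts $\xi$ in each of the two Nil summands, and these meet only in zero.
\end{remark}

\section{Main Results}

\subsection{Acyclicity}

We next find coefficients with which a nilpotent space has no homology. Tensor products over $\Z[H]$ are written $\otimes_H$.

\begin{proposition}\label{Acyclicity}
Let $X$ be a connected finite nilpotent CW-complex with fundamental group $G$, and let $C=C_*(\tilde X)$. Suppose that $M$ is a left $\Z[G]$-module on which $1-t$ acts bijectively for some $t\in G$. Then $C\otimes_GM$ is acyclic.
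\end{proposition}

\begin{proof}
We start with the cyclic subgroup $T=\langle t\rangle$. Let $L$ be the localization of the commutative ring $\Z[T]$ in which $1-t$ is inverted. By Fact \ref{NilpotentAction}, a power of $1-t$ annihilates $H_*(C)$. Localization is exact, so $C\otimes_TL$ is acyclic. It is a bounded complex of free $L$-modules, so it is contractible. By hypothesis $M$ is an $L$-module, and therefore $C\otimes_TM=(C\otimes_TL)\otimes_LM$ is acyclic.

Let $G=\gamma_1\supseteq\dots\supseteq\gamma_{c+1}=1$ be the lower central series. In the chain
\[
T=T\gamma_{c+1}\subseteq T\gamma_c\subseteq\dots\subseteq T\gamma_1=G
\]
each group is normal in the next, because $T\gamma_i/\gamma_{i+1}$ is generated by $t$ and central elements and so is abelian. It remains to see that, for subgroups $K\trianglelefteq H$ of $G$, if $E=C\otimes_KM$ is acyclic then so is $C\otimes_HM$.

This is an instance of the Cartan--Leray spectral sequence, and can be checked directly. The group $Q=H/K$ acts on $E$ by $h(a\otimes m)=ah^{-1}\otimes hm$, with coinvariants $C\otimes_HM$. Each $E_j$ is a sum of copies of $\Z[H]\otimes_KM=\bigoplus_{hK\in Q}\Z[hK]\otimes_KM$, whose summands $Q$ permutes freely. So $E_j$ is an induced module, and $H_p(Q;E_j)=0$ for $p>0$. By induction on $j$, the exact sequences $0\to Z_{j+1}\to E_{j+1}\to Z_j\to0$ give the same vanishing for the cycles $Z_j$, starting from $Z_0=E_0$. These sequences therefore stay exact on taking coinvariants, and $C\otimes_HM$ is acyclic.
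\end{proof}

\subsection{Vanishing Theorem}

The hypothesis that the fundamental group is infinite enters through a well-known lemma.

\begin{lemma}\label{Surjection}
Every infinite finitely generated nilpotent group $G$ maps onto $\Z$.
\end{lemma}

\begin{proof}
If not, the finitely generated abelian group $G^{\mathrm{ab}}$ is finite. Iterated commutators give surjections $(G^{\mathrm{ab}})^{\otimes i}\to\gamma_i/\gamma_{i+1}$. So every quotient of the lower central series is finite, and hence so is $G$.
\end{proof}

\begin{theorem}[Theorem \ref{Main}]\label{Vanishing}
Let $X$ be a connected based finite nilpotent CW-complex whose fundamental group $G$ is infinite, and let $f\colon X\to X$ be a based homotopy equivalence inducing the identity on $G$. Then $\tau(f_\#)=0$ in $\rK(\Z[G])$. In particular, $f$ is simple.
\end{theorem}

\begin{proof}
As $X$ is finite, $G$ is finitely generated. By Lemma \ref{Surjection} there are a homomorphism $\varphi\colon G\to\Z$ and an element $t\in G$ with $\varphi(t)=1$. Put $R=\Z[G]$, and define a ring homomorphism
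\[
\Delta\colon R\to R[z^{\pm1}],\qquad \Delta(g)=gz^{\varphi(g)}\quad(g\in G).
\]
Let $\Lambda$ be $R((z))$ or $R((z^{-1}))$, viewed as a left $R$-module through $\Delta$. In both cases
\[
\Delta(1-t)=1-tz=-tz\,(1-t^{-1}z^{-1})
\]
is a unit of $\Lambda$, by the geometric series. By Proposition \ref{Acyclicity}, the finite based $\Lambda$-complex $C\otimes_R\Lambda$ is acyclic, and hence contractible. Its self-map $f_\#\otimes_R\Lambda$ is therefore chain homotopic to the identity. By (T1) and (T2), the class $\xi=\Delta_*\tau(f_\#)$ maps to zero in $\rK(\Lambda)$.

This holds for both choices of $\Lambda$, so by Proposition \ref{Detection} setting $z=1$ sends $\xi$ to zero. But $\Delta$ followed by setting $z=1$ is the identity of $R$. Hence $\tau(f_\#)=0$.
\end{proof}

\begin{remark}
Nilpotence served only to produce $\varphi$ and to make the two complexes $C\otimes_R\Lambda$ acyclic. The conclusion of Theorem \ref{Vanishing} therefore holds for every connected based finite CW-complex which admits a homomorphism $\varphi\colon G\to\Z$ with this property.
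\end{remark}

\end{document}
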